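\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cs}{\mathcal{C}}
\newcommand{\Pp}{\mathbb{P}}
\title{Honest extrapolation of biodiversity in log-concave communities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Without assumptions, the number of unseen species has no informative upper confidence limit, and a sample of size $n$ predicts only about $n\log n$ further observations. Longer extrapolations rest on a parametric model or a power-law tail. We show that one qualitative assumption suffices: the species abundance curve is log-concave on the logarithmic scale, as it is in the log-series, lognormal and Gibbs-type models. Gibbs-type extrapolation turns out to be the sharp upper envelope of this class. We construct a confidence band for the accumulation curve with finite-sample coverage over the whole class. At Gibbs-type communities of every discount $\sigma<1$, we determine the smallest width of any valid interval up to a constant factor, and the band attains it. For $\sigma\in(0,1)$, accurate two-sided prediction is possible exactly for samples of size $o(n^{1+\sigma/(2-2\sigma)})$, while the upper limit stays accurate up to size $\exp\{o(n^{\sigma/2})\}$. The same band gives two-sided intervals for total species richness, at the optimal rate. We illustrate the results on the Amazonian tree flora.
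\end{abstract}

\section{Introduction}

Predicting the number of species that a survey has missed is one of the oldest problems in statistical ecology (Fisher et al., 1943; Good and Toulmin, 1956). The extrapolations that matter in practice are often extreme. The estimates of $12{,}500$ and $15{,}000$ tree species in Amazonia (Hubbell et al., 2008; ter Steege et al., 2013) extend Fisher's log-series from plot samples to hundreds of billions of trees. Rigon, Hsu and Dunson (2025) place such estimates within the theory of Gibbs-type priors (Gnedin and Pitman, 2005; Lijoi et al., 2007). They propose the $\sigma$-diversity of Pitman (2003) as a general measure of biodiversity and obtain credible intervals for the total number of species. They also regard the model as probably misspecified, and temper the likelihood to allow for this. It is natural to ask which of these conclusions can be guaranteed when the parametric form is abandoned.

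With no assumption at all, the answer is discouraging. Confidence intervals for species richness are necessarily one-sided (Mao and Lindsay, 2007). The accumulation curve can be extrapolated from $n$ to about $n\log n$ observations and no further (Orlitsky et al., 2016; Valiant and Valiant, 2016; Polyanskiy and Wu, 2019). Favaro and Naulet (2023) reach far longer horizons by assuming a power-law tail with a prescribed remainder. Eriksson (2026) gives asymptotically calibrated intervals for such tails, and Contardi et al.\ (2025) give Gaussian credible intervals under the Pitman--Yor prior. These guarantees presuppose that the power law continues among species too rare to be sampled, which is the point in dispute. Shape constraints on the distribution of the counts have been studied by Durot et al.\ (2015), Chee and Wang (2016) and Balabdaoui and Kulagina (2020). They give estimators of richness once a further convention identifies the zero class.

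We constrain the abundances instead. We assume only that the density of species per unit of log-abundance, the curve plotted by Preston (1948), is log-concave. The curve may rise, level off, bend down or stop among the unseen species, and there is no smoothness or tail parameter to specify. We call a confidence limit \emph{honest} if it is valid for every such community. We obtain three results.

First, a Gibbs-type extrapolation matched to the expected singletons and doubletons is an upper bound for every log-concave community, at every horizon (Theorem~\ref{thm:env}). Second, at Gibbs-type communities we find the exact order of the shortest honest interval, as a function of the diversity, the sampling effort and the horizon, and we give one band that attains it (Theorem~\ref{thm:main}). The resulting horizon can be a power of the sample size, whereas without the constraint it is logarithmic at the very same communities. The two ends of the interval behave differently. The upper end of a long Gibbs-type extrapolation can be certified, but its lower end cannot. Third, the band gives a two-sided interval for total richness, of vanishing relative width at every log-concave abundance distribution and with the optimal worst-case rate (Theorem~\ref{thm:rich}).

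Several of our tools have a long history. Optimizing a functional over a confidence set goes back to Efron and Thisted (1976), Donoho (1988) and Hengartner and Stark (1995). Judging an honest interval at each individual truth follows Cai et al.\ (2013), and Kim et al.\ (2018) showed that log-concave density estimation is easier near log-affine densities. Polynomial approximation, moment matching and complex-analytic constructions were brought to species problems in work such as Wu and Yang (2019), Orlitsky et al.\ (2016) and Polyanskiy and Wu (2019). The new technical ingredients are a stability bound for log-concave functions with three prescribed moments, and a way of matching many moments while preserving log-concavity.

Section~\ref{sec:model} introduces log-concave communities and their Gibbs-type envelope. Section~\ref{sec:honest} contains the band and its optimality. Section~\ref{sec:app} returns to the Amazon. Proofs are in the Appendix.

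\section{Log-concave communities}\label{sec:model}

\subsection{The sampling model}

We measure the abundance of a species by its expected count $x$ in the sample. As in Fisher's model, and in the construction of priors from completely random measures, the abundances form a Poisson process on $(0,\infty)$ with intensity
\[
\nu(\mathrm dx)=g(x)\,\frac{\mathrm dx}{x},\qquad \int\min(1,x)\,\nu(\mathrm dx)<\infty .
\]
We call $g$ the \emph{Preston curve}. A species of abundance $x$ is encountered at the times of a Poisson process of rate $x$, and the sample covers the time interval $[0,1]$. The data are the frequency counts $M_r$, the numbers of species seen exactly $r$ times. They are independent Poisson variables with means
\[
\mu_r=\mu_r(g)=\frac1{r!}\int_0^\infty x^{r-1}e^{-x}g(x)\dd x,\qquad r\ge1 .
\]
The expected richness at effort $s$ is $\bar K(s)=\int(1-e^{-sx})\,\nu(\mathrm dx)$. Its derivative, the discovery rate, is the Laplace transform $\hat g(s)=\int_0^\infty e^{-sx}g(x)\dd x$. If the total effort is multiplied by $t\in[1,\infty]$, the number $U(t)$ of new species is independent of the data and Poisson with mean
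\[
u(t)=u_g(t)=\int_1^t\hat g(s)\dd s .
\]
In particular, $U(\infty)$ is the number of unseen species.

\begin{definition}
A community is \emph{log-concave} if $v\mapsto\log g(e^v)$ is concave, the value $-\infty$ being allowed. We write $\G$ for the class of such Preston curves.
\end{definition}

\begin{example}[Gibbs-type communities]
For $\sigma<1$, $\lambda>0$ and $b\ge0$, with $b>0$ if $\sigma\le0$, the class $\G$ contains
\begin{equation}\label{eq:gibbs}
g(x)=\lambda x^{-\sigma}e^{-bx}.
\end{equation}
Normalizing the abundances gives a Gibbs-type prior. For $\sigma<0$ it is a Dirichlet-multinomial with a Poisson number of species. For $\sigma=0$ it is the Dirichlet process, that is, Fisher's log-series with $\alpha=\lambda$. For $\sigma\in(0,1)$ it is the normalized generalized gamma process. Multiplying the effort by $n$ replaces $(\lambda,b)$ by $(\lambda n^\sigma,b/n)$.
\end{example}

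\begin{example}[Other classical models]
The lognormal, gamma, Weibull, Pareto, beta-prime and generalized inverse Gaussian abundance distributions are log-concave in this sense. So is any member of $\G$ after all species below or above a given abundance are removed. Multimodal Preston curves are excluded.
\end{example}

\subsection{The Gibbs-type envelope}

Let $\sigma_r=r-(r+1)\mu_{r+1}/\mu_r$. Under~\eqref{eq:gibbs} with $b=0$, every $\sigma_r$ equals $\sigma$. In general, $\sigma_r$ is the discount suggested by the species seen $r$ or $r+1$ times.

\begin{theorem}\label{thm:env}
Let $g\in\G$ be nonzero. Then $\bar K$ and $\hat g$ are concave on log-log axes, and for $s\ge1$
\begin{equation}\label{eq:env}
\mu_1-2\mu_2\int_1^s v^{\sigma_2-2}\dd v\;\le\;\hat g(s)\;\le\;\mu_1s^{\sigma_1-1}.
\end{equation}
For $t\ge1$,
\begin{equation}\label{eq:upper}
u(t)\le\mu_1\,\frac{t^{\sigma_1}-1}{\sigma_1},\qquad \bar K(t)\le \bar K(1)\,t^{\mu_1/\bar K(1)},
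\end{equation}
where the fraction is read as $\log t$ if $\sigma_1=0$. The first bound in~\eqref{eq:upper} is an equality for some $t\in(1,\infty)$ if and only if $g$ is of the form~\eqref{eq:gibbs} with $b=0$.
\end{theorem}

The first bound in~\eqref{eq:upper} is the familiar Gibbs-type curve. Under a Pitman--Yor prior with parameters $(\sigma,\theta)$ and $k$ observed species, the posterior mean of $U(t)$ is approximately $(\theta+k\sigma)(t^\sigma-1)/\sigma$ in large samples (Favaro et al., 2009). For $\sigma=0$ this is Fisher's $\alpha\log t$. When $2\mu_2>\mu_1$, letting $t\to\infty$ gives an upper companion to the lower bound of Chao (1984):
\[
\frac{\mu_1^2}{2\mu_2}\le u(\infty)\le\frac{\mu_1^2}{2\mu_2-\mu_1}.
\]

\begin{remark}
Every nonzero log-concave community has a discount and a $\sigma$-diversity. The log-log slope of $s\hat g(s)$ decreases to a limit $\sigma\in[-\infty,1)$. If $\sigma<0$, the richness is finite. Otherwise $s^{1-\sigma}\hat g(s)$ is nondecreasing, so $\bar K(s)/\log s$ (if $\sigma=0$) or $\bar K(s)/s^\sigma$ (if $\sigma>0$) converges in $(0,\infty]$. These are the three regimes of Gibbs-type priors. Log-log concavity of accumulation curves has been observed empirically for texts by Font-Clos and Corral (2015); see also D\k{e}bowski (2023), who discusses exceptions.
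\end{remark}

Surveys often report only the sample size, the richness and the number of singletons. The next result gives the sharp bound in terms of their expectations.

\begin{proposition}\label{prop:sharp}
Let $g\in\G$ and $g_*(x)=\lambda x^{-\sigma}\mathbf 1(x\le x_*)$ have the same values of $\hat g(0)$, $\bar K(1)$ and $\mu_1$. Then $u_g(t)\le u_{g_*}(t)$ for all $t\ge1$.
\end{proposition}

\section{Honest extrapolation}\label{sec:honest}

\subsection{A confidence band for the accumulation curve}

Fix $\delta\in(0,1/2)$. A statistic $R_-$ is an \emph{honest lower limit} for $u(t)$ if $\Pp_g\{R_-\le u_g(t)\}\ge1-\delta$ for every $g\in\G$. Honest upper limits $R_+$ are defined in the same way. Let $z_0=\log(4/\delta)$ and $z_r=\log\{4r(r+1)/\delta\}$ for $r\ge1$, and set
\[
\Cs=\Big\{f\in\G:\ \big|\sqrt{M_r}-\sqrt{\mu_r(f)}\big|\le\sqrt{z_r}\ \text{ for all } r\ge1\Big\},
\]
\[
u_-(t)=\inf_{f\in\Cs}u_f(t),\qquad u_+(t)=\sup_{f\in\Cs}u_f(t).
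\]
There are no tuning parameters. If $\Cs$ is empty, the data reject log-concavity.

\begin{proposition}\label{prop:cover}
For every $g\in\G$ we have $\Pp_g(g\in\Cs)\ge1-\delta/2$, and on this event $u_-(t)\le u(t)\le u_+(t)$ for all $t\in[1,\infty]$. For each $t$, with probability at least $1-\delta$,
\[
\big(\sqrt{u_-(t)}-\sqrt{z_0}\big)_+^2\le U(t)\le\big(\sqrt{u_+(t)}+\sqrt{z_0}\big)^2 .
\]
\end{proposition}

The same coverage holds if the abundances are independent with laws summing to $\nu$, for instance if a fixed number of them is drawn from a common distribution. Optimizing~\eqref{eq:env} over the intervals for $\mu_1,\mu_2,\mu_3$ gives an explicit band that contains $[u_-,u_+]$.

\subsection{The horizon of extrapolation}

Consider the community~\eqref{eq:gibbs} with $b\le1$, so that the expected number of singletons is of order $\lambda$. Define
\[
\ell=\lceil\log(e+\lambda b^2)\rceil,\qquad \varepsilon=\frac{b+\lambda^{-1/2}}{\ell},\qquad T=\ell\,\varepsilon^{-1/(1-\sigma)} .
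\]
Informally, the data reveal the Preston curve down to abundance $1/\ell$, and they reveal its log-log slope there to within $\varepsilon$. The number $T$ will be the horizon. Put
\[
W(t)=\lambda\int_\ell^t\max(s,T)^{\sigma-1}\dd s,\qquad
V(t)=\lambda\varepsilon\int_\ell^t s^{\sigma-1}\log(es/\ell)\dd s .
\]
Call $t$ \emph{admissible} if $2\ell\le t\le\infty$ when $\sigma<0$, and if $2\ell\le t\le\ell e^{1/\varepsilon}$ when $\sigma\ge0$.

\begin{theorem}\label{thm:main}
Let $\sigma<1$. There are positive constants $c,C,\lambda_0$, depending only on $\sigma$ and $\delta$, such that the following holds for every community~\eqref{eq:gibbs} with $\lambda\ge\lambda_0$ and $b\le1$.
\begin{enumerate}
\item[(a)] With probability at least $1-\delta$, for all admissible $t$,
\[
u(t)-CW(t)\le u_-(t)\le u(t)\le u_+(t)\le u(t)+CV(t).
\]
\item[(b)] For each admissible $t$, every honest lower limit satisfies
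\[
\Pp_g\{R_-\le u(t)-cW(t)\}\ge1-2\delta .
\]
If $\sigma>0$ or $b\ge\lambda^{-1/2}$, every honest upper limit satisfies
\[
\Pp_g\{R_+\ge u(t)+cV(t)\}\ge1-2\delta .
\]
\end{enumerate}
Moreover $V(t)\le CW(t)$, so the shortest honest interval has width of exact order $W(t)$. Part~(a) remains true, with constants depending also on $A$, for every $g\in\G$ such that
\begin{equation}\label{eq:close}
|g(x)x^\sigma/\lambda-1|\le A(\lambda^{-1/2}+bx),\qquad x>0 .
\end{equation}
\end{theorem}

The band does not use $\sigma$, $\lambda$ or $b$. Part~(b) applies even to limits designed with the true community in mind. The prediction limits of Proposition~\ref{prop:cover} also satisfy the outer bounds in~(a), because $u(t)\le CV(t)^2$ for admissible $t$.

\begin{example}[Polynomial growth, $\sigma\in(0,1)$]\label{ex:poly}
Fix a community~\eqref{eq:gibbs} and let the effort $n$ grow. Then $\lambda\asymp n^\sigma$, $b=O(1/n)$ and $\ell\le2$, so that
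\[
T\asymp n^{\sigma/(2-2\sigma)},\qquad \frac{W(t)}{u(t)}\asymp\min\{1,(t/T)^{1-\sigma}\},\qquad \frac{V(t)}{u(t)}\asymp\frac{\log t}{n^{\sigma/2}} .
\]
An honest interval of vanishing relative width therefore exists if and only if the total future effort $nt$ is $o(n^{1+\sigma/(2-2\sigma)})$. For $\sigma=1/2$, the growth rate of the Aldous--Pitman process, the threshold is $n^{3/2}$. The upper limit stays accurate as long as $\log t=o(n^{\sigma/2})$. Up to a logarithmic factor in $\log t$, this is the range that Favaro and Naulet (2023) obtain for point estimation by assuming the power law. By~\eqref{eq:close}, the band is equally accurate at any fixed log-concave community with Preston curve $\gamma x^{-\sigma}\{1+O(x^\beta)\}$, where $\sigma/2\le\beta\le1$.
\end{example}

\begin{example}[Fisher's log-series, $\sigma=0$]\label{ex:fisher}
Suppose that $\alpha$ is large and that the expected sample size $\alpha/b$ exceeds $\alpha^{3/2}$. Then $T\asymp\sqrt\alpha$. The upper limit agrees with Fisher's extrapolation $\alpha\log t$ up to $O(\sqrt\alpha\log^2t)$. The lower limit saturates: for $t\ge T$ our band certifies $\frac12\alpha\log\alpha-O(\alpha)$ new species. With probability at least $1-2\delta$, an honest lower limit certifies no more than $\frac12\alpha\log\alpha+O(\alpha)$, however large $t$ is.
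\end{example}

\begin{example}[Many species, bounded counts]
Let $b\in(0,1]$ be fixed and $\lambda\to\infty$. Then $T\asymp(\log\lambda)^{(2-\sigma)/(1-\sigma)}$. For gamma abundances with shape $a=-\sigma>0$, the best honest lower and upper limits for the total richness have relative errors of exact orders $(\log\lambda)^{-a(a+2)/(a+1)}$ and $(\log\lambda)^{-a-1}$.
\end{example}

The gain is due to the shape constraint, and not merely to the truth being a convenient one.

\begin{proposition}\label{prop:free}
In the setting of Theorem~\ref{thm:main}, let $2\lceil\log\lambda\rceil\le t<\infty$. If $R_+$ is an upper limit of level $1-\delta$ for all Preston curves, log-concave or not, then
\[
\Pp_g\{R_+\ge u(t)+c\lambda(\log\lambda)^{\sigma-1}t\}\ge1-2\delta .
\]
\end{proposition}

In Example~\ref{ex:poly}, such a limit loses its relative accuracy as soon as $t$ is of order $\log n$.

\subsection{The total number of species}

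We now leave the Gibbs-type family. For $a>0$ and $B\ge1$, let $\G(a,B,H)$ consist of those $g\in\G$ for which
\[
\nu(0,\infty)=H,\qquad \nu(0,B]\ge H/2,\qquad \nu(0,x]\le BHx^a\quad\text{for all }x>0 .
\]
An integrable log-concave function has exponential tails. Hence every log-concave abundance distribution, multiplied by the expected richness $H$, lies in $\G(a,B,H)$ for some $a$ and $B$ not depending on $H$.

\begin{theorem}\label{thm:rich}
There are positive constants $c,C,H_0$, depending only on $a,B,\delta$, such that the following holds for $H\ge H_0$.
\begin{enumerate}
\item[(a)] For every $g\in\G(a,B,H)$, with probability at least $1-\delta$, the interval $[u_-(\infty),u_+(\infty)]$ contains $u(\infty)$ and has length at most $CH(\log H)^{-a}$.
\item[(b)] If $B\ge B_0(a)$, there is $g\in\G(a,B,H)$ at which every honest lower limit satisfies
\[
\Pp_g\{R_-\le u(\infty)-cH(\log H)^{-a}\}\ge1-2\delta .
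\]
\end{enumerate}
\end{theorem}

Thus the impossibility result of Mao and Lindsay (2007) disappears under log-concavity. The interval is honest over all of $\G$, including communities with infinitely many species, and it adapts to the unknown exponent $a$ at no cost in the rate.

\section{The Amazonian tree flora}\label{sec:app}

We illustrate the theory using the summaries reported by Rigon, Hsu and Dunson (2025). There are $553{,}949$ trees, $4{,}962$ species and $645$ singletons, and the population size corresponds to $t\approx7.13\times10^5$. Their log-series fit has $\alpha=751$ and predicts about $15{,}000$ species, with a tempered $98\%$ credible interval of about $(11{,}800,\ 19{,}100)$. The pooled plots are not a random sample of trees, so the figures below are only illustrative.

The second bound in~\eqref{eq:upper} needs only two numbers and gives $4962\,t^{645/4962}\approx28{,}600$ species. Combining $99\%$ upper limits for the Poisson mean $\bar K(1)$ and the binomial proportion $\mu_1/\bar K(1)$ yields an honest $98\%$ upper limit of about $35{,}000$ for $\bar K(t)$. Proposition~\ref{prop:sharp} also uses the sample size. Plugging in the three observed values gives $\sigma\approx-0.018$ and a bound of about $12{,}700$ species. Raising the number of singletons to $704$, which adds $2.33$ standard errors, moves this to about $15{,}100$. These two values are plug-in bounds rather than confidence limits, but they place the log-series estimate near the top of what log-concavity allows.

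For the lower end, take the fitted log-series and remove all species with $x<0.01$, that is, with fewer than about $7{,}000$ trees in the basin. The community remains log-concave and loses $7.5$ expected singletons. By~\eqref{eq:tv} below, the law of the data changes by at most $0.14$ in total variation. Yet the expected richness falls from about $15{,}000$ to about $8{,}000$. Even if the fitted model is exactly right, an honest $99\%$ lower limit is therefore at most about $8{,}000$ with probability at least $0.85$. A lower limit near $11{,}800$ has to draw on more than these data and log-concavity.

\section{Discussion}

Gibbs-type models have a role that does not depend on their being true. They describe the most diverse continuation of the data that a log-concave community can have. Their long-range predictions are thus naturally read as upper bounds, and Theorem~\ref{thm:main} identifies how much of such a prediction the sample can confirm from below.

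The results have limits. Log-concavity can be tested over the observed range of abundances, but below that range it is an assumption, and it can fail when very different communities are pooled. We have used Poisson sampling and have not optimized constants. For $\sigma\le0$ and $b<\lambda^{-1/2}$, the width of the band is optimal, but we do not claim that its upper endpoint alone is. Exact computation of $u_\pm$ is a nonconvex problem for which we have not developed an algorithm. Finally, Pr\'ekopa's theorem holds in any dimension, which suggests a similar treatment of species shared between sites.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Balabdaoui, F. and Kulagina, Y. (2020). Completely monotone distributions: mixing, approximation and estimation of number of species. \emph{Comput. Statist. Data Anal.} 150.
\item Cai, T. T., Low, M. G. and Xia, Y. (2013). Adaptive confidence intervals for regression functions under shape constraints. \emph{Ann. Statist.} 41, 722--750.
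\item Chao, A. (1984). Nonparametric estimation of the number of classes in a population. \emph{Scand. J. Statist.} 11, 265--270.
\item Chee, C.-S. and Wang, Y. (2016). Nonparametric estimation of species richness using discrete $k$-monotone distributions. \emph{Comput. Statist. Data Anal.} 93, 107--118.
\item Contardi, C., Dolera, E. and Favaro, S. (2025). Gaussian credible intervals in Bayesian nonparametric estimation of the unseen. arXiv:2501.16008.
\item D\k{e}bowski, \L. (2023). Corrections of Zipf's and Heaps' laws derived from hapax rate models. arXiv:2307.12896.
\item Donoho, D. L. (1988). One-sided inference about functionals of a density. \emph{Ann. Statist.} 16, 1390--1420.
\item Durot, C., Huet, S., Koladjo, F. and Robin, S. (2015). Nonparametric species richness estimation under convexity constraint. \emph{Environmetrics} 26, 502--513.
\item Efron, B. and Thisted, R. (1976). Estimating the number of unseen species: how many words did Shakespeare know? \emph{Biometrika} 63, 435--447.
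\item Eriksson, E. (2026). The unseen species problem revisited. arXiv:2602.08769.
\item Favaro, S., Lijoi, A., Mena, R. H. and Pr\"unster, I. (2009). Bayesian non-parametric inference for species variety with a two-parameter Poisson--Dirichlet process prior. \emph{J. R. Stat. Soc. B} 71, 993--1008.
\item Favaro, S. and Naulet, Z. (2023). Near-optimal estimation of the unseen under regularly varying tail populations. \emph{Bernoulli} 29; arXiv:2104.03251.
\item Fisher, R. A., Corbet, A. S. and Williams, C. B. (1943). The relation between the number of species and the number of individuals in a random sample of an animal population. \emph{J. Anim. Ecol.} 12, 42--58.
\item Font-Clos, F. and Corral, \'A. (2015). Log-log convexity of type-token growth in Zipf's systems. \emph{Phys. Rev. Lett.} 114, 238701.
\item Gnedin, A. and Pitman, J. (2005). Exchangeable Gibbs partitions and Stirling triangles. \emph{Zap. Nauchn. Sem. POMI} 325, 83--102.
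\item Good, I. J. and Toulmin, G. H. (1956). The number of new species, and the increase in population coverage, when a sample is increased. \emph{Biometrika} 43, 45--63.
\item Hengartner, N. W. and Stark, P. B. (1995). Finite-sample confidence envelopes for shape-restricted densities. \emph{Ann. Statist.} 23, 525--550.
\item Hubbell, S. P. et al. (2008). How many tree species are there in the Amazon and how many of them will go extinct? \emph{Proc. Natl. Acad. Sci.} 105, 11498--11504.
\item Kim, A. K. H., Guntuboyina, A. and Samworth, R. J. (2018). Adaptation in log-concave density estimation. \emph{Ann. Statist.} 46, 2279--2306.
\item Lijoi, A., Mena, R. H. and Pr\"unster, I. (2007). Bayesian nonparametric estimation of the probability of discovering new species. \emph{Biometrika} 94, 769--786.
\item Mao, C. X. and Lindsay, B. G. (2007). Estimating the number of classes. \emph{Ann. Statist.} 35, 917--930.
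\item Orlitsky, A., Suresh, A. T. and Wu, Y. (2016). Optimal prediction of the number of unseen species. \emph{Proc. Natl. Acad. Sci.} 113, 13283--13288.
\item Pitman, J. (2003). Poisson--Kingman partitions. \emph{IMS Lecture Notes Monogr. Ser.} 40, 1--34.
\item Polyanskiy, Y. and Wu, Y. (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.
\item Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Sci. Math. (Szeged)} 34, 335--343.
\item Preston, F. W. (1948). The commonness, and rarity, of species. \emph{Ecology} 29, 254--283.
\item Rigon, T., Hsu, C.-L. and Dunson, D. B. (2025). A Bayesian theory for estimation of biodiversity. arXiv:2502.01333.
\item Szeg\H{o}, G. (1975). \emph{Orthogonal Polynomials}, 4th ed. American Mathematical Society.
\item ter Steege, H. et al. (2013). Hyperdominance in the Amazonian tree flora. \emph{Science} 342, 1243092.
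\item Valiant, G. and Valiant, P. (2016). Instance optimal learning of discrete distributions. \emph{Proc. 48th ACM Symp. Theory of Computing}, 142--155.
\item Wu, Y. and Yang, P. (2019). Chebyshev polynomials, moment matching, and optimal estimation of the unseen. \emph{Ann. Statist.} 47, 857--883.
\end{list}}

\appendix
\section{Proofs}

The positive constants $c$ and $C$ may change from line to line. They depend only on $\sigma,\delta,A$, or on $a,B,\delta$ in the proof of Theorem~\ref{thm:rich}, and on auxiliary constants once these are fixed.

\subsection{Proofs of Theorem~\ref{thm:env} and Propositions~\ref{prop:sharp} and~\ref{prop:cover}}

\begin{proof}[Proof of Theorem~\ref{thm:env}]
Pr\'ekopa (1973) proved that integrating one variable out of a jointly log-concave function gives a log-concave function. Let $D_r(s)=\int x^re^{-sx}\nu(\mathrm dx)$. The function $(v,w)\mapsto\exp(rv-e^{v+w})\,g(e^v)$ is log-concave, so $\log D_r(e^w)$ is concave in $w$. At $w=0$ its value is $\log(r!\mu_r)$ and its slope is $-D_{r+1}(1)/D_r(1)=\sigma_r-r$. Hence $D_r(s)\le r!\mu_rs^{\sigma_r-r}$. Since $D_1=\hat g$ and $D_1'=-D_2$, this gives~\eqref{eq:env} and the first bound in~\eqref{eq:upper}. Equality in that bound makes $\hat g$ a power function on an interval, hence everywhere by analyticity, and then $g$ is a power function. The converse is immediate. Finally, $1-\exp(-e^v)$ is the distribution function of a log-concave density, so it is log-concave. The same argument therefore applies to $\bar K$, whose log-log slope at $1$ is $\mu_1/\bar K(1)$.
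\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The set $\{x\le x_*:g(x)>g_*(x)\}$ is an interval, and $g\ge g_*$ beyond $x_*$. So the signs of $g-g_*$ form a subsequence of $(-,+,-,+)$. The function $\hat g-\hat g_*$ vanishes at $s_0=0$ and $s_2=1$. Its integral over $(0,1)$ is zero, so it also vanishes at some $s_1\in(0,1)$.

Exponentials form a Chebyshev system. If $g-g_*$ has at most two sign changes, some nonzero combination of the $e^{-s_ix}$, $i\le2$, has the same sign as $g-g_*$ and integrates to zero against it. Then $g=g_*$ almost everywhere. Otherwise take $s_3>1$, and choose $P(x)=\sum_{i=0}^3c_ie^{-s_ix}$ with the sign pattern of $g-g_*$. By Descartes' rule the $c_i$ alternate in sign, and $c_0>0$ because $P$ is eventually positive. Thus $c_3<0$, while $0\le\int P(g-g_*)=c_3\{\hat g(s_3)-\hat g_*(s_3)\}$. Integrating over $s_3\in(1,t)$ finishes the proof.
\end{proof}

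\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Let $M$ be Poisson with mean $\mu$, or a sum of independent indicators with that mean. Chernoff's bound and the inequality $m\log(m/\mu)-m+\mu\ge(\sqrt m-\sqrt\mu)^2$ give $\Pp(|\sqrt M-\sqrt\mu|>\sqrt z)\le2e^{-z}$. Apply this to each $M_r$ and to $U(t)$, noting that $\sum_{r\ge1}2e^{-z_r}=2e^{-z_0}=\delta/2$.
\end{proof}

\subsection{Two lemmas for the upper bounds}

If $f,g\in\Cs$, then
\begin{equation}\label{eq:diff}
|\mu_r(f)-\mu_r(g)|\le4\sqrt{z_r\mu_r(g)}+4z_r,\qquad r\ge1 .
\end{equation}
The first lemma turns this into information about rare species. Fix a positive integer $p$. Let $L_m^{(p)}$ be the Laguerre polynomial, and for $n\ge1$ put
\[
P_n(x)=L^{(p)}_{n-1}(x)/L^{(p)}_{n-1}(0),\qquad E_n(x)=e^{-x/2}P_n(x/2)^2 .
\]
Note that $E_1(x)=e^{-x/2}$.

\begin{lemma}\label{lem:lag}
With constants depending only on $p$:
\begin{enumerate}
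\item[(i)] $e^{-x/2}|P_n(x)|\le C(1+nx)^{-p/2}$ and $E_n(x)\le C(1+nx)^{-p}$ for $x\ge0$. Also $E_n\ge1/2$ on $[0,1/(4n)]$.
\item[(ii)] For each $s\ge1$ there is a probability vector $(q_n)$ with $e^{-sx}=\sum_nq_ne^{-x}P_n(x)$.
\item[(iii)] If $|\mu_r(f)-\mu_r(g)|\le\theta(6/5)^r$ for all $r$, then $|\int F(f-g)\dd x|\le C\theta e^{3n}$ whenever $F$ is $e^{-x}P_n$, or $(E_n-e^{-x})/x$, or $x^jE_n$ with $j\in\{0,1,2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following classical facts (Szeg\H{o}, 1975). First, $P_n(x)=\sum_ic_ix^i/i!$ with $c_i=(-1)^i\binom{n-1}{i}/\binom{p+i}{i}$, and $|P_n(x)|\le e^{x/2}$ for $x\ge0$. Second, the orthogonality relation of the Charlier polynomials gives
\[
\sum_{k\ge0}\frac{m!}{k!}\,x^{k-m}e^{-x}L_m^{(k-m)}(x)^2=1 .
\]
Third, $\sum_{m\ge0}\tau^mL_m^{(p)}(x)=(1-\tau)^{-p-1}\exp\{-x\tau/(1-\tau)\}$ for $0\le\tau<1$.

Take $m=n-1$ in the second fact and keep only the term $k=m+p$. This gives $e^{-x/2}|P_n(x)|\le p!\,(nx)^{-p/2}$, and the upper bounds in~(i) follow. The lower bound follows from $|P_n(x/2)-1|\le e^{nx/2}-1$. Part~(ii) is the third fact with $\tau=1-1/s$.

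For $G(x)=e^{-x}\sum_{r\ge0}h_rx^r/r!$, write $\|G\|=\sum_r|h_r|(6/5)^r$. If $G=xF$, then $h_0=0$ and $\int F(f-g)\dd x=\sum_rh_r\{\mu_r(f)-\mu_r(g)\}$. So it suffices to show that $\|xF\|\le Ce^{3n}$. For $F=e^{-x}P_n$ we have $\|xF\|\le2n(11/5)^n$. Next,
\[
\|e^{-x/2}x^i/i!\|=\sum_{r\ge i}\binom ri2^{i-r}(6/5)^r=\tfrac52\,3^i ,
\]
and the coefficient of $x^i/i!$ in $P_n(x/2)^2$ is at most $\binom{2n-2}{i}$ in absolute value. Therefore $\|x^jE_n\|\le Cn^316^n\le Ce^{3n}$ for $0\le j\le3$, which covers the remaining cases.
\end{proof}

The second lemma says that a log-concave function is close to a constant as soon as three of its moments are close to those of the constant.

\begin{lemma}\label{lem:stab}
Let $\sigma<1$ and $p\ge2|\sigma|+6$, and let $\omega$ satisfy
\[
\tfrac12\,y^{-\sigma}\mathbf 1(y\le1/4)\le\omega(y)\le C_0\,y^{-\sigma}(1+y)^{-p},\qquad y>0 .
\]
Let $h\ge0$ be log-concave in $\log y$, with $|\int y^j\omega(h-1)\dd y|\le\eta$ for $j=0,1,2$. Then $\int\omega|h-1|\dd y\le C\eta$. If $\eta\le\eta_0$, then also $\log h(y)\le C\eta(1+|\log y|)$ for all $y>0$. Here $C$ and $\eta_0>0$ depend only on $\sigma,p,C_0$.
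\end{lemma}

\begin{proof}
The set $\{h>1\}$ is an interval, with endpoints $y_1\le y_2$ in $[0,\infty]$. Put
\[
Q(y)=\frac{y-y_1}{1+y_1}\cdot\frac{y_2-y}{1+y_2}.
\]
The second factor is read as $1$ if $y_2=\infty$, and $Q=-1$ if the interval is empty. Then $Q(h-1)\ge0$, and the absolute values of the coefficients of $Q$ sum to at most $1$. Hence $\int\omega|Q||h-1|\le\eta$.

Among the five intervals $[2i/50,(2i+1)/50]$, $1\le i\le5$, at least three are at distance at least $1/100$ from $y_1$ and $y_2$. On these, $\omega|Q|\ge c$. So each of the three contains a point at which $|h-1|\le C\eta$, and hence $|\log h|\le C\eta$ if $\eta\le\eta_0$. A concave function lies below the extension of a chord outside the span of that chord. Use the chord through the first two points outside their span, and the chord through the last two points inside it. This gives the pointwise bound.

It follows that $(h-1)_+\le C\eta(1+|\log y|)\max(y,1/y)^{C\eta}$, and so $\int\omega(h-1)_+\le C\eta$ if $\eta_0$ is small. Since $|h-1|=2(h-1)_+-(h-1)$, the integral bound follows. If $\eta>\eta_0$, then simply $\int\omega|h-1|\le\eta+2\int\omega\le C\eta$.
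\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a)}

Assume~\eqref{eq:close}, which covers~\eqref{eq:gibbs} with $A=1$. Work on the event $g\in\Cs$. Take any $f\in\Cs$ and set $\Delta=f-g$. Put
\[
d=b+\lambda^{-1/2},\qquad n_0=\lceil\ell/12\rceil,\qquad w=\lambda d\,\ell^{\sigma-2}=\lambda T^{\sigma-1},
\]
and fix an integer $p\ge2|\sigma|+6$. Since $e^{\ell/2}\le e(1+b\sqrt\lambda)=e\,d\sqrt\lambda$, we have
\begin{equation}\label{eq:noise}
\lambda^{-1/2}\le C\varepsilon,\qquad \sqrt\lambda\,e^{3n_0}\le C\lambda d\,e^{-\ell/4}.
\end{equation}
Considering $b\le\lambda^{-1/4}$ and $b>\lambda^{-1/4}$ separately shows that $\varepsilon\le C/\log\lambda$. So $\varepsilon$ is as small as we wish, and $T\ge2\ell$, once $\lambda_0$ is large. Finally, $\mu_r(g)\le C\lambda r^{1+|\sigma|}$. By~\eqref{eq:diff}, Lemma~\ref{lem:lag}(iii) applies with $\theta=C\sqrt\lambda$.

\emph{Step 1: stability at each scale.} For $1\le n\le n_0$, put $y=nx$ and
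\[
\omega(y)=y^{-\sigma}E_n(x),\qquad h(y)=f(x)x^\sigma/\lambda,\qquad h_0(y)=g(x)x^\sigma/\lambda .
\]
For $j=0,1,2$, Lemma~\ref{lem:lag}(iii) and~\eqref{eq:noise} give
\[
\Big|\int y^j\omega(h-h_0)\dd y\Big|=\frac{n^{j+1-\sigma}}{\lambda}\Big|\int x^jE_n\Delta\dd x\Big|\le C\ell^{3-\sigma}d\,e^{-\ell/4}\le\frac{Cd}{n}.
\]
By~\eqref{eq:close} and~\eqref{eq:noise}, $|h_0(y)-1|\le C(1+y)d/n$. Thus Lemma~\ref{lem:stab} applies with $\eta=Cd/n$, and it yields
\begin{equation}\label{eq:L1}
\int E_n|\Delta|\dd x\le C\lambda d\,n^{\sigma-2},\qquad 1\le n\le n_0 .
\end{equation}
For $n=n_0$ we have $\eta\le C\varepsilon\le\eta_0$, so also
\begin{equation}\label{eq:point}
f(x)\le\lambda x^{-\sigma}\exp\{C\varepsilon(1+|\log\ell x|)\},\qquad x>0 .
\end{equation}

\emph{Step 2: the discovery rate is determined to within $Cw$.} By~\eqref{eq:L1} and Lemma~\ref{lem:lag}(i),
\[
\int_0^\infty e^{-x/2}|\Delta|\dd x\le C\lambda d,\qquad \int_0^{x}|\Delta|\le C\lambda d\max(x,1/n_0)^{2-\sigma}\quad(x\le1/4).
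\]
Sum over dyadic ranges of $n_0x$, using $p/2>2-\sigma$. This gives
\[
\int e^{-x/2}(1+n_0x)^{-p/2}|\Delta|\dd x\le C\lambda d\,n_0^{\sigma-2}\le Cw .
\]
Hence $|\int e^{-x}P_n\Delta\dd x|\le Cw$ for $n>n_0$, by Lemma~\ref{lem:lag}(i). The same bound holds for $n\le n_0$, by Lemma~\ref{lem:lag}(iii) and~\eqref{eq:noise}. Average over $n$ as in Lemma~\ref{lem:lag}(ii), with $Ce^{-x/2}|\Delta|$ as the dominating function. We obtain
\begin{equation}\label{eq:rate}
|\hat f(s)-\hat g(s)|\le Cw,\qquad s\ge1 .
\end{equation}

\emph{Step 3: integration.} By~\eqref{eq:rate}, the range $s\in[1,\ell]$ contributes at most $Cw\ell$ to $|u_f(t)-u_g(t)|$. For $t\ge2\ell$ this is at most $C\min\{W(t),V(t)\}$. Since $\hat f\ge0$ and $\hat g(s)\le C\lambda s^{\sigma-1}$, \eqref{eq:rate} also gives $\hat g(s)-\hat f(s)\le C\lambda\max(s,T)^{\sigma-1}$. Therefore $u_g(t)-u_f(t)\le CW(t)$.

In the other direction, \eqref{eq:close} and~\eqref{eq:point} give
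\[
f(x)-g(x)\le\lambda x^{-\sigma}\big[\exp\{C\varepsilon(1+|\log\ell x|)\}-1+A(\lambda^{-1/2}+bx)\big].
\]
For $s\ge\ell$, integrate against $e^{-sx}$, using $|\log\ell x|\le|\log sx|+\log(s/\ell)$ and $b/s\le\varepsilon$. The result is
\[
\hat f(s)-\hat g(s)\le C\lambda\varepsilon\,s^{\sigma-1}\log(es/\ell)\,(s/\ell)^{C\varepsilon}.
\]
If $\sigma\ge0$, the last factor is bounded for admissible $t$ and $s\le t$. If $\sigma<0$, the integral of the right side over $[\ell,\infty)$ is at most $C\lambda\varepsilon\ell^\sigma\le CV(t)$. In both cases $u_f(t)-u_g(t)\le CV(t)$. Taking the infimum and the supremum over $f\in\Cs$ proves~(a).

It remains to compare $V$ and $W$. If $\sigma<0$, then $V(t)\le Cw\ell\le CW(t)$. If $\sigma\ge0$ and $\ell\le s\le\ell e^{1/\varepsilon}$, then $\varepsilon s^{\sigma-1}\log(es/\ell)$ is at most both $CT^{\sigma-1}$ and $2s^{\sigma-1}$, which again gives $V\le CW$. \qed

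\subsection{Matching moments within the log-concave class}

For two Preston curves $f$ and $g$, the Hellinger affinity of the two laws of the data is $\exp[-\frac12\sum_r\{\sqrt{\mu_r(f)}-\sqrt{\mu_r(g)}\}^2]$. Consequently
\begin{equation}\label{eq:tv}
\|\Pp_f-\Pp_g\|_{\rm TV}^2\le\sum_r\big\{\sqrt{\mu_r(f)}-\sqrt{\mu_r(g)}\big\}^2\le\sum_r\frac{\{\mu_r(f)-\mu_r(g)\}^2}{\mu_r(g)}=:X(f,g).
\end{equation}
If the total variation distance is at most $\delta$, a limit that is valid under $f$ lies on the corresponding side of $u_f(t)$ with $\Pp_g$-probability at least $1-2\delta$. So each lower bound reduces to the construction of one curve $f$. Write $\varrho(y)=\min(y,1/y)$.

\begin{lemma}\label{lem:kernel}
Fix an integer $m\ge3$. For every integer $N\ge2$ there is a $C^2$ function $\varphi$, vanishing on $(-\infty,0]$, with the following properties, where the constants depend only on $m$:
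\begin{enumerate}
\item[(i)] $1-\hat\varphi$ has a zero of order $N$ at $1$;
\item[(ii)] $1-\hat\varphi(s)\ge0$ for $s\ge1$, and $1-\hat\varphi(s)\ge c$ for $s\ge N$;
\item[(iii)] $|\varphi^{(j)}(x)|\le CN^{1+j}e^{-2x}\varrho(Nx)^m$ for $x>0$ and $j=0,1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let
\[
\Psi(z)=\Big(\frac{z-1}{z+5}\Big)^{N}\Big(\frac{z+5}{z+N+5}\Big)^{2m},\qquad \Phi=(1-\Psi)^{m+3}.
\]
The real rational function $\Phi$ has poles only at $-5$ and $-N-5$, and is $O(|z|^{-m-3})$ at infinity. It is therefore the Laplace transform of a $C^2$ function $\varphi$ vanishing on $(-\infty,0]$. For $j\le2$ and $\gamma\ge-2$,
\[
\varphi^{(j)}(x)=\frac1{2\pi i}\int_{\Re z=\gamma}z^j\Phi(z)e^{zx}\dd z .
\]
Part~(i) is clear. For $s\ge1$ we have $0\le\Psi(s)\le1-\Phi(s)$, and $\Psi(s)\ge e^{-12}4^{-m}$ for $s\ge N$. This gives~(ii).

On $\Re z\ge-2$, each of the $N+2m$ factors of $\Psi$ has modulus at most $1$. Telescoping gives $|1-\Psi(z)|\le CN/|z+5|$. If $Nx\le1$, the choice $\gamma=1/x$ yields $|\varphi^{(j)}(x)|\le CN^{m+3}x^{m+2-j}$, which implies~(iii).

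If $Nx>1$, take $\gamma=-2$ and integrate by parts $m$ times. It then suffices to prove
\begin{equation}\label{eq:cauchy}
\int_{\Re z=-2}\big|\partial_z^m(z^j\Phi)\big|\,|\mathrm dz|\le CN^{1+j-m}.
\end{equation}
Fix $z$ on this line and let $\rho=|z+5|\ge3$. Consider the disc about $z$ of radius $\rho^2/\{2(N+\rho)\}$. For $\zeta$ in this disc, $\rho/2\le|\zeta+5|\le3\rho/2$, $|\zeta+N+5|\ge(N+\rho)/4$, and
\[
\Big|\frac{\zeta-1}{\zeta+5}\Big|^2=1-\frac{12(\Re\zeta+2)}{|\zeta+5|^2}\le1+\frac{24}N .
\]
So all partial products of the factors of $\Psi(\zeta)$ are bounded, and
\[
|\Psi(\zeta)|\le C\{\rho/(N+\rho)\}^{2m},\qquad |1-\Psi(\zeta)|\le CN/\rho .
\]
If $\rho\le N$, apply Cauchy's estimate to $\zeta^j(\Phi-1)$, which has the same $m$th derivative as $\zeta^j\Phi$. The integrand in~\eqref{eq:cauchy} is then at most $C\rho^j(\rho/N)^{2m}(N/\rho^2)^m\le CN^{j-m}$. If $\rho>N$, Cauchy's estimate for $\zeta^j\Phi$ bounds it by $C\rho^{j-m}(N/\rho)^{m+3}$. Integrating these two bounds proves~\eqref{eq:cauchy}.
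\end{proof}

The next lemma alters a community below abundance $1/N$ and hides the change by a small correction above it. The correction is absorbed by the curvature of $\log g$. Dots denote derivatives with respect to $\log x$.

\begin{lemma}\label{lem:hide}
Let $N\ge2$, $y=Nx$, $\sigma<1$, $b\in[0,1]$ and $\iota\in\{0,1\}$, and let
\[
g(x)=\lambda x^{-\sigma}e^{-bx}\{y/(1+y)\}^\iota
\]
be a Preston curve. Let $h$ be supported on $(0,1/N]$, with $v=\int|h|\dd x<\infty$. Take $\varphi$ from Lemma~\ref{lem:kernel} with $m=\lceil|\sigma|\rceil+5$, and put $\psi=h*\varphi$ and $f=g-h+\psi$.
\begin{enumerate}
\item[(i)] We have $\hat g-\hat f=\hat h(1-\hat\varphi)$, $X(f,g)\le Cv^2e^{-N}/\lambda$ and $|\psi|\le C(vN^{1-\sigma}/\lambda)\,g$.
\item[(ii)] Suppose that $-(\log g)^{\cdot\cdot}\ge\kappa\varrho(y)$ for some $\kappa\in(0,1]$. Let $h=g(1-\chi)$, where $\chi$ is one of
\[
\chi_1(x)=\min(1,x/x_0),\qquad \chi_2(x)=\exp\{\eta\kappa(y-1-\log y)\mathbf 1(y\le1)\},
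\]
with $0<x_0\le1/N$ and $0<\eta\le\min(1,1-\sigma)/2$. There is $c_0=c_0(\sigma)>0$ such that $f\in\G$ whenever $v\le c_0\kappa\lambda N^{\sigma-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The convolution shifts the argument of $\varphi$ by at most $1/N$. So Lemma~\ref{lem:kernel}(iii) gives
\begin{equation}\label{eq:psi}
|\psi^{(j)}(x)|\le CvN^{1+j}e^{-2x}\varrho(y)^m,\qquad j=0,1,2 .
\end{equation}
Together with $g\ge\frac12\lambda N^\sigma y^{-\sigma}e^{-x}\min(1,y)$, this proves the bound on $|\psi|$. The identity for the transforms is immediate.

Up to sign, $r!\mu_r(g)$ is the derivative of order $r-1$ of $\hat g$ at $1$. By Lemma~\ref{lem:kernel}(i), $\mu_r(f)=\mu_r(g)$ for $r\le N$. For $r>N$, \eqref{eq:psi} gives
\[
|\mu_r(f)-\mu_r(g)|\le v/r!+CvN3^{-r}\le CvN3^{-r}.
\]
Since $g(x)\ge\lambda e^{-x}/(2x)$ for $x\ge1$, we have
\begin{equation}\label{eq:mulow}
\mu_r(g)\ge c\lambda2^{-r}r^{-2},\qquad r\ge1 .
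\end{equation}
Hence $X(f,g)\le Cv^2N^2\lambda^{-1}\sum_{r>N}r^2(2/9)^r\le Cv^2e^{-N}/\lambda$.

For~(ii), write $f=g\chi(1+R)$ with $R=\psi/(g\chi)$. The function $\chi$ is smooth except at one point. Away from that point, the first two dot derivatives of $\log(g\chi)$ are $O(1+x)$, and
\[
-(\log g\chi)^{\cdot\cdot}\ge\kappa\varrho(y)/2,\qquad g\chi\ge\tfrac12\lambda N^\sigma y^{-\sigma}e^{-x}\min(1,y)^2 .
\]
By~\eqref{eq:psi} and the choice of $m$,
\[
|R|+|\dot R|+|\ddot R|\le C(vN^{1-\sigma}/\lambda)\,\varrho(y)\le\kappa\varrho(y)/4
\]
if $c_0$ is small. Then $f>0$ and $\{\log(1+R)\}^{\cdot\cdot}\le2|\ddot R|\le\kappa\varrho(y)/2$. So $\log f$ is concave in $\log x$ on each side of the exceptional point. At that point $f$ is continuous, and $f'$ has the same jump as $(g\chi)'$, which is nonpositive. Finally, $f\le2g\chi$ gives the integrability required of a Preston curve.
\end{proof}

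\subsection{Proofs of Theorem~\ref{thm:main}(b) and Proposition~\ref{prop:free}}

Let $g$ be as in~\eqref{eq:gibbs}. Throughout, $\eta$ is a small constant, chosen in terms of $\sigma$ and $\delta$ so that the hypothesis of Lemma~\ref{lem:hide}(ii) holds and the total variation distance in~\eqref{eq:tv} is at most $\delta$. Recall that $w=\lambda\varepsilon\ell^{\sigma-1}=\lambda T^{\sigma-1}$.

For $\chi=\chi_1$ with $x_0=\eta/T$, the function $h=g(1-\chi)$ is nonnegative and $v\le C\eta^{1-\sigma}w$. Integrating over $x\le\min(x_0/2,1/s)$ gives
\begin{equation}\label{eq:h1}
\hat h(s)\ge c\lambda\max(s,T)^{\sigma-1},\qquad s\ge1 .
\end{equation}

\emph{The case $b\ge\lambda^{-1/2}$.} Here $\ell\ge2$. Use Lemma~\ref{lem:hide} with $N=\ell$, $\iota=0$ and $\kappa=b/\ell\in[\varepsilon/2,\varepsilon]$. This is allowed because $-(\log g)^{\cdot\cdot}=bx=\kappa y$. Note that $w\le2\kappa\lambda N^{\sigma-1}$, and that $w^2e^{-N}/\lambda\le4$ because $w\le2\lambda b$ and $e^N\ge\lambda b^2$. So any choice with $v/w$ small enough gives $f\in\G$ and $X(f,g)\le\delta^2$.

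For the lower limit, take $\chi_1$ as above. By~\eqref{eq:h1} and Lemma~\ref{lem:kernel}(ii),
\[
u_g(t)-u_f(t)=\int_1^t\hat h(1-\hat\varphi)\dd s\ge c\int_\ell^t\hat h\dd s\ge cW(t).
\]
For the upper limit, take $\chi_2$. Now $h\le0$ and $v\le C\eta w$. We have $y-1-\log y\ge c\log(1/y)$ for $y\le1/2$. Integrating over $x\le1/(2s)$ therefore gives $-\hat h(s)\ge c\lambda\varepsilon s^{\sigma-1}\log(es/\ell)$ for $s\ge\ell$. As before, $u_f(t)-u_g(t)\ge cV(t)$.

\emph{The case $b<\lambda^{-1/2}$.} Here $\ell\le2$, $\varepsilon\asymp\lambda^{-1/2}$ and $w\asymp\sqrt\lambda$, and no correction is needed. For the lower limit take $f=g\chi_1\in\G$. Then $|\mu_r(f)-\mu_r(g)|\le v/r!$. By~\eqref{eq:mulow}, $X(f,g)\le Cv^2/\lambda\le C\eta^{2-2\sigma}$. By~\eqref{eq:h1}, $u_g(t)-u_f(t)\ge cW(t)$. When $\sigma=0$, this $f$ has $u_f(\infty)\le\lambda\{\log(1/x_0)+2\}=\frac12\lambda\log\lambda+O(\lambda)$, which is the saturation claimed in Example~\ref{ex:fisher}. The matching bound there is part~(a) at $t=T$, since $u_-$ is nondecreasing.

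For the upper limit, suppose $\sigma>0$ and take $f(x)=g(x)x^{-\eta\varepsilon}\in\G$. By the Cauchy--Schwarz inequality, the middle term of~\eqref{eq:tv} is at most
\[
\int(1-e^{-x})(\sqrt f-\sqrt g)^2\frac{\mathrm dx}x\le\lambda\int\min(1,x)\,x^{-1-\sigma}(x^{-\eta\varepsilon/2}-1)^2\dd x\le C\lambda\eta^2\varepsilon^2\le C\eta^2 .
\]
Since $x^{-\eta\varepsilon}-1\ge\eta\varepsilon\log(1/x)$, and the digamma function is below $-1/2$ on $(0,1]$,
\[
\hat f(s)-\hat g(s)\ge\eta\varepsilon\,\hat g(s)\Big\{\log(s+b)-\frac{\Gamma'(1-\sigma)}{\Gamma(1-\sigma)}\Big\}\ge c\lambda\varepsilon s^{\sigma-1}\log(es),\qquad s\ge1 .
\]
Hence $u_f(t)-u_g(t)\ge cV(t)$. This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Use Lemma~\ref{lem:hide}(i) with $N=\lceil\log\lambda\rceil$, $\iota=0$ and $h=-vt\,\mathbf 1_{(0,1/t]}$, where $v=\eta\lambda N^{\sigma-1}$. For small $\eta$ we have $|\psi|\le g$, so $f$ is a Preston curve, and $X(f,g)\le C\eta^2$. For $s\le t$ we have $-\hat h(s)\ge v/e$. Therefore $u_f(t)-u_g(t)\ge cv(t-N)\ge cvt/2$.
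\end{proof}

\subsection{Proof of Theorem~\ref{thm:rich}}

(a) Work on the event $g\in\Cs$ and take $f\in\Cs$. Let $n=\lceil(\log H)/12\rceil$, and fix an integer $p\ge a+2$. Since $\mu_r(g)\le H$, Lemma~\ref{lem:lag}(iii) applies with $\theta=C\sqrt H$, and its bound is $CH^{3/4}$. Writing $e^{-x}=(e^{-x}-E_n)+E_n$ in $u(\infty)=\int e^{-x}\nu(\mathrm dx)$ gives
\begin{equation}\label{eq:split}
|u_f(\infty)-u_g(\infty)|\le CH^{3/4}+\int E_n\,g\,\frac{\mathrm dx}x+\int E_n\,f\,\frac{\mathrm dx}x .
\end{equation}
The tail condition on $\nu$ and Lemma~\ref{lem:lag}(i) give $\int(1+nx)E_n\dd\nu\le CHn^{-a}$. This bounds the first integral in~\eqref{eq:split}. With Lemma~\ref{lem:lag}(iii), it also gives
\[
n\int E_nf\dd x\le CHn^{-a}.
\]
So there is $x_1\in[1/(8n),1/(4n)]$ with $f(x_1)\le CHn^{-a}$. Moreover, the range $x\ge x_1$ contributes at most $8n\int E_nf\dd x\le CHn^{-a}$ to the last integral in~\eqref{eq:split}.

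The range $x<x_1$ is controlled by log-concavity. The measure $\nu$ gives mass at least $H/4$ to $[(4B)^{-1/a},B]$, so $\mu_2(g)\ge cH$. By~\eqref{eq:diff}, for large $H$,
\[
\mu_2(f)\ge cH,\qquad \mu_1(f)\le2H,\qquad \mu_3(f)\le2H .
\]
The ranges $x<y_1$ and $x>y_2$ contribute at most $y_1\mu_1(f)/2$ and $3\mu_3(f)/y_2$ to $\mu_2(f)$. Hence $f(x_2)\ge cH$ for some $x_2$ in a fixed compact interval $[y_1,y_2]\subset(0,\infty)$. If $f(x_1)=0$, then $f$ vanishes on $(0,x_1]$. Otherwise the log-log slope of $f$ between $x_1$ and $x_2$ is at least $\log(cn^a)/\log(Cn)\ge a/2$ for large $H$. In either case $f(x)\le f(x_1)(x/x_1)^{a/2}$ for $x\le x_1$. This range therefore contributes at most $Cf(x_1)\le CHn^{-a}$. So~\eqref{eq:split} is at most $CH(\log H)^{-a}$, uniformly in $f\in\Cs$.

(b) Take $g$ as in Lemma~\ref{lem:hide}, with $\sigma=-a$, $b=1$, $\iota=1$ and $N=\lceil\log H\rceil$. Choose $\lambda$ so that $\nu(0,\infty)=H$. Then $\lambda\asymp H$, and $g\in\G(a,B,H)$ for $B\ge B_0(a)$. Since $-(\log g)^{\cdot\cdot}\ge y/(1+y)^2\ge\varrho(y)/4$, we may take $\kappa=1/4$.

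Use $\chi_1$ with $x_0=\eta/N$, so that $h\ge0$ and $v\asymp\eta^{a+2}\lambda N^{-a-1}$. For small $\eta$, Lemma~\ref{lem:hide} gives $f\in\G$ and $X(f,g)\le\delta^2$. Since $\hat h(s)\ge e^{-2}v$ for $s\le2N$,
\[
u_g(\infty)-u_f(\infty)\ge c\int_N^{2N}\hat h(s)\dd s\ge cNv\ge cH(\log H)^{-a}.
\]
The conclusion follows from~\eqref{eq:tv}. \qed

\end{document}
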